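\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\bO}{\overline{\Omega}}

\title[DT invariants of $K3$ fibrations with reducible fibers]{Donaldson-Thomas invariants of 2-dimensional sheaves on $K3$ fibrations with reducible fibers}
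\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized Donaldson-Thomas invariants of sheaves of any rank on the fibers of a $K3$ fibered Calabi-Yau threefold, allowing reducible fibers. We prove that the rank $r$ invariants are a Hecke transform of the rank one invariants in two situations. In the first, the Picard lattice of the generic fiber contains a hyperbolic plane and the singular fibers are arbitrary. In the second, the fibration is polarized by an arbitrary lattice, and its singular fibers have rational double points or are of Kulikov type II or III. In the second situation, if type III does not occur, we express the invariants through Noether-Lefschetz numbers. Their generating series are then quasi-modular with an explicit anomaly, and they are modular exactly when all fibers are irreducible.
\end{abstract}
\maketitle

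\section{Introduction}

\subsection{Overview}
S-duality predicts modular behavior for the series that count 2-dimensional sheaves on a Calabi-Yau threefold. Gholampour and Sheshmani \cite{GS} studied this for sheaves on the fibers of a $K3$ fibration. They found a Noether-Lefschetz formula for smooth fibrations when there are no strictly semistable sheaves, and they proved modularity in rank one for nodal fibrations.

For nodal fibrations and all ranks, a formula of Hecke type was proposed in \cite{BCD}. It is derived there from \cite{GST} and the GW/PT correspondence, which has since been proven by Pardon \cite{Par}. Some cases for Weierstrass models are treated in \cite{Dia}. The results of \cite{GS,GST,BCD} all require irreducible fibers.

In this paper we allow reducible fibers. A sheaf in a multiple of the fiber class can then break into pieces with nonzero Euler pairing. We show that the Hecke formula survives. Modularity does not, and we determine the correction for fibers of type II.

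\subsection{Invariants of 2-dimensional sheaves}
Let $X$ be a nonsingular complex projective threefold with $K_X\cong\O_X$ and $H^1(\O_X)=0$. Let $\pi:X\to\P^1$ be a morphism whose general fiber is a $K3$ surface, and let $F$ be the fiber class. Denote by $\Lambda$ the image of $\Pic(X)$ in the second cohomology of a nonsingular fiber, and by $\rho$ its rank.

We identify $\Lambda^\vee$ with the classes $\gamma\in H_2(X,\Q)$ that have integral degree on every divisor and degree zero on every component of every fiber. A sheaf $E$ has \emph{class} $v=(r,\gamma,n)\in\Z\oplus\Lambda^\vee\oplus\Z$ if
$$\ch(E)=(0,rF,\gamma,n-r),\qquad\text{so that }\chi(E)=r+n .$$
Let $DT(v)\in\Q$ be the Joyce-Song invariant \cite{JS} of the Gieseker semistable sheaves of class $v$. It does not depend on the polarization (Proposition \ref{prop:sym}). This is why we restrict to $\gamma\in\Lambda^\vee$, which is no restriction if the fibers are irreducible. We put $DT(-v)=DT(v)$ and define the BPS invariants $\Omega$ by
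\begin{equation}\label{bps}
DT(v)=\sum_{k\mid v}k^{-2}\,\Omega(v/k).
\end{equation}

We work under either of the following conditions.
\begin{enumerate}[($\star$i)]
\item $\Lambda$ contains the hyperbolic plane $U$.
\item $\Lambda$ is the whole Picard lattice of a very general fiber, and each singular fiber either has only rational double points or is a reduced divisor with simple normal crossings.
\end{enumerate}
Condition ($\star$i) holds if the generic fiber has an elliptic fibration with a section. It allows reducible and non-reduced fibers with any singularities.

The normal crossing fibers in ($\star$ii) are the Kulikov fibers. One of \emph{type II} is a chain $D_0\cup\dots\cup D_k$ glued along $k$ elliptic curves, in which the end components are rational and the others are ruled over the elliptic curve. The remaining ones have triple points and are of \emph{type III}.

\subsection{Noether-Lefschetz numbers}
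Assume ($\star$ii). Near $c\in\P^1$ choose a coordinate $t$ and a generator $\omega$ of $\pi_*\omega_{X/\P^1}$. If $x\in H^2(X_t,\Z)$ has finite orbit under the local monodromy, its period $p_x=\int_x\omega$ is a Puiseux series in $t$. This series is zero only when $x\in\Lambda$. Define
$$NL_{h,\gamma}=\sum_{c\in\P^1}\sum_x\ord_c(p_x)\;-\;\begin{cases}2&\text{if }\gamma\in\Lambda\text{ and }\gamma^2=2h-2,\\0&\text{otherwise,}\end{cases}$$
where $x\notin\Lambda$ runs over the classes with finite orbit such that $x^2=2h-2$ and $(x,\cdot)|_\Lambda=\gamma$. For a nodal fibration these are half the numbers that \cite{MP} attaches to the resolved double cover.

Suppose the fiber over $c$ is of type II with $k_c$ double curves. Its monodromy invariant lattice is $J_c^\perp$, where $J_c\subset H^2(X_t,\Z)$ is primitive and isotropic of rank two. With $\gamma$ running over representatives of $\Lambda^\vee/\Lambda$, set
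$$\Phi=\sum_{\gamma,h}NL_{h,\gamma}\,q^{\gamma^2/2+1-h}\,v_\gamma,\qquad
\Theta_c=\sum_\gamma\sum_{\substack{x\in J_c^\perp/J_c\\(x,\cdot)|_\Lambda=\gamma}}q^{(\gamma^2-x^2)/2}\,v_\gamma,\qquad
\Theta=\sum_ck_c\Theta_c .$$

\subsection{Main results}
\begin{theorem}\label{thm:hecke}
Assume \emph{($\star$i)} or \emph{($\star$ii)}. Then for all $r\ge1$, $\gamma\in\Lambda^\vee$ and $n\in\Z$,
$$\Omega(r,\gamma,n)=\Omega(1,\gamma,rn).$$
\end{theorem}

Let $e_j$ be the Euler characteristic of $\operatorname{Hilb}^j(K3)$, with $e_j=0$ for $j<0$. Thus $\sum_j e_jq^{j-1}=1/\Delta(q)$.

\begin{theorem}\label{thm:NL}
Assume \emph{($\star$ii)} and that no fiber is of type III. Then for all $r\ge1$, $\gamma$ and $n$,
$$DT(r,\gamma,n)=\sum_{k\mid(r,\gamma,n)}\frac1{k^2}\sum_{h\in\Z}e_{h-rn/k^2}\;NL_{h,\gamma/k}.$$
\end{theorem}

Put $q=e^{2\pi i\tau}$ and
$$Z_r=\sum_{\gamma\in\Lambda^\vee/r\Lambda}\ \sum_{n\in\Z}DT(r,\gamma,n)\,q^{\gamma^2/2r-n}\,v_\gamma .$$
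Theorem \ref{thm:hecke} is equivalent to $Z_r=\mathcal H_rZ_1$, where $\mathcal H_r$ is the operator of \cite{BCD}:
$$(\mathcal H_rf)_\gamma(\tau)=\frac1{r^2}\sum_{\substack{kl=r\\\gamma\in k\Lambda^\vee}}l\sum_{s=0}^{l-1}e^{-\pi is(\gamma/k)^2/l}\,f_{\gamma/k}\Big(\frac{k\tau+s}l\Big).$$

\begin{theorem}\label{thm:mod}
Under the assumptions of Theorem \ref{thm:NL}, we have $Z_r=\mathcal H_r(\Phi/\Delta)$. The function
$$Z_r+\mathcal H_r\Big(\frac{\Theta}{4\pi\operatorname{Im}(\tau)\,\Delta}\Big)$$
transforms with weight $-1-\rho/2$ under the Weil representation of $\Lambda(-r)$. The series $Z_r$ itself does so if and only if all fibers of $\pi$ are irreducible.
\end{theorem}

As an example, take a very general Weierstrass model over the del Pezzo surface of degree $7$, and let $\pi$ come from a conic bundle. Here $\Lambda=U$. One fiber is a union of two rational elliptic surfaces, so $\Theta=E_4^2$. The proof of Theorem \ref{thm:mod} shows that $\Phi+E_2\Theta/12$ is a modular form of weight $10$. Hence
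$$Z_1=-\frac{23E_4E_6+E_2E_4^2}{12\,\Delta}=-2q^{-1}+420+265968\,q+\cdots .$$
The constant term can be checked independently. By Proposition \ref{prop:sym} it is the invariant of a point, which is $-e(X)=420$. Related series appear in the physics of heterotic five-branes \cite{LSTY}.

The statement one would like is that $Z_r=\mathcal H_rZ_1$, and that $Z_1$ is quasi-modular, for every $K3$ fibration. We do not prove this. We prove quasi-modularity only in the setting of Theorem \ref{thm:mod}, and for arbitrary fibers our proof of the Hecke formula needs ($\star$i). Unlike \cite{GS}, we also take $K_X$ to be trivial, and not only trivial on the fibers.

The proofs are local on the base. We first show that the contribution of any fiber is invariant under the relative spherical twist in $\O_X$. The model for this is Toda's work on $K3\times\CC$ \cite{TodK3}. We then deform the neighborhood of a single fiber so that it acquires new line bundles, and hence new symmetries. The formula that controls these deformations is proven in Appendix \ref{app}.

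\section{Threefolds fibered over curves}

A \emph{germ} is a projective morphism $\pi:Y\to C$ to a pointed nonsingular affine curve $(C,0)$ with the following properties: $Y$ is nonsingular, $K_Y\cong\O_Y$, the fibers away from $0$ are $K3$ surfaces, and $S=Y_0$ is not a multiple fiber. We replace $C$ by \'etale neighborhoods of $0$ when convenient. Let $t$ be a coordinate, $B\subset C$ a small disk around $0$, and $D_i$ the components of $S$. Every fiber of $X$ defines a germ. Under ($\star$i) there are no multiple fibers, because two divisors meet in degree one on $F$.

Let $L\subset H^2(Y_t,\Z)$ be the lattice of monodromy invariants. It may be degenerate. Write $L^\vee=\Hom(L,\Z)$.

\begin{lemma}\label{lem:L}
The map $H^2(S,\Z)\to L$ is surjective, and its kernel is spanned over $\Q$ by the $D_i$.
\end{lemma}
\begin{proof}
Since $H^1(Y_t)=0$, we have $H^2(\pi^{-1}(B\setminus0),\Z)=L$. This gives an exact sequence
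$$H_4(S,\Z)\to H^2(S,\Z)\to L\to H_3(S,\Z).$$
The last map has finite image by the local invariant cycle theorem. Its target is torsion free, because $H^4(S,\Z)$ is.
\end{proof}

A complex $E$ supported on $S$ has a class $(D,\beta,\chi)\in H_4(S,\Q)\oplus H_2(S,\Q)\oplus\Z$, given by its localized $\ch_1$ and $\ch_2$ and by its Euler characteristic. Up to sign, the Euler form is $D\cdot\beta'-D'\cdot\beta$. We call the class \emph{central} if $D=rF$ and $\beta\cdot D_i=0$ for all $i$. Central classes lie in the kernel of the Euler form. By Lemma \ref{lem:L} we may write them as
$$v=(r,\beta,n)\in\Z\oplus L^\vee\oplus\Z,\qquad n=\chi-r.$$

Let $DT_0(v)$ be the Joyce-Song invariant of the semistable sheaves with set-theoretic support in $S$, weighted by the Behrend function of the stack of all compactly supported sheaves on $Y$. Put $DT_0(-v)=DT_0(v)$, and define $\Omega_0$ as in \eqref{bps}. The wall-crossing formula of \cite{JS} is available here, also for complexes. Indeed, the Behrend function identities on which it rests follow from the $(-1)$-shifted symplectic structure \cite{BD,TodHall}.

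The same definitions apply at every point $c$ of the base. If $v$ is a class in a coarser lattice, $\Omega_c(v)$ denotes the sum over the local classes that map to $v$. This is a constructible function of $c$. We denote its generic value by $\Omega_\gen(v)$ and put $\bO_c=\Omega_c-\Omega_\gen$. Sheaves on different fibers have no extensions, so the logarithm that defines $DT$ is additive over the base. For $X$ this gives
\begin{equation}\label{int}
\Omega(v)=2\,\Omega_\gen(v)+\sum_{c\in\P^1}\bO_c(v).
\end{equation}
By Zariski's lemma, all local classes occurring in \eqref{int} are central.

\subsection{Arbitrary fibers}
For $a\in L$ define
$$e^a(r,\beta,n)=(r,\ \beta+ra,\ n+a\cdot\beta+ra^2/2),\qquad T(r,\beta,n)=(-n,\beta,-r).$$

\begin{prop}\label{prop:sym}
Let $Y$ be any germ and $v$ a central class. Then $DT_0(v)$ is independent of the polarization. It is invariant under $T$, and under $e^a$ for $a\in\Pic(Y)$.
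\end{prop}
\begin{proof}
The wall-crossing formula \cite[Theorem 5.18]{JS} expresses the change of $DT_0(v)$ through iterated Lie brackets. The outermost bracket carries a factor $\chi(v',v-v')=\chi(v',v)=0$. So the invariant of a central class never jumps.

This applies to a change of polarization; see \cite[Corollary 5.19]{JS}, and \cite{PRT} for the boundedness that is needed. It also applies to twisting Gieseker stability by a line bundle, which gives the claim for $e^a$.

The map $T$ is induced by the functor $E\mapsto\operatorname{Cone}(\pi^*R\pi_*E\to E)$. Since $R\pi_*\O_Y\cong\O\oplus\O[-2]$ and $\omega_{Y/C}\cong\O$, the functor $\pi^*$ is spherical, and so $T$ is an autoequivalence \cite{Add}. We will find a connected family of stability conditions that meets its own image under $T$.

Fix a polarization $H$. For a sheaf of class $(D,\beta,\chi)$, not necessarily central, put
$$r=\frac{H^2\cdot D}{H^2\cdot F},\qquad d=H\cdot\beta,\qquad n=\chi-r,\qquad\mu=d/r .$$

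\emph{Step 1. There is a constant $c_0$ with $n/r\le c_0(1+\mu^2)$ for all slope semistable $E$ with $r>0$.}
Choose a finite map $f:Y\to\P^2\times C$ given by a multiple of $H$, and a surjection $\O(-k)^{\oplus N}\to\mathcal A=f_*\O_Y$. Let $G$ be the direct image of $E$ on $\P^2$. Its Harder-Narasimhan filtration is preserved by $\O_C$. Let $G'$ and $G''$ be the first and last factors.

The $\mathcal A$-submodule generated by $G'$ is a quotient of $G'(-k)^{\oplus N}$. There is also a nonzero $\mathcal A$-linear map $G\to\mathcal{H}om(\mathcal A,G'')\subset G''(k)^{\oplus N}$. Since $E$ is semistable, the slopes of $G'$ and $G''$ therefore differ from that of $G$ by at most $k$. Bogomolov's inequality on $\P^2$, applied to each factor, gives the bound.

\emph{Step 2. The stability conditions.}
Let $\Psi$ be the least upper semicontinuous function with $n/r\le\Psi(\mu)$ for all such $E$. Let $\mathcal C_b$ be the tilt of the category of sheaves supported on $S$ at the torsion pair $(\mu_{\min}>b,\ \mu_{\max}\le b)$. For $a>\Psi(b)$ put
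$$\sigma_{b,a}=(Z_{b,a},\mathcal C_b),\qquad Z_{b,a}=-n+ar+i(d-br).$$
By Step 1, for small $\delta>0$ the quadratic form $\delta^{-1}(d-br)^2-r(n-(a-\delta)r)$ is nonnegative on slope semistable sheaves. It is negative on $\ker Z_{b,a}$. This inequality is the only geometric input to the construction for surfaces in \cite[Section 3]{FLZ}. That construction shows that the $\sigma_{b,a}$ form a continuous family of stability conditions with the support property, over the connected region $a>\Psi(b)$.

Slope semistable sheaves with fixed Hilbert polynomial are bounded. As for any tilt stability, it follows that the $\sigma_{b,a}$-semistable objects with given $(r,d,n)$ form stacks of finite type \cite[Section 4]{PT}. Suppose $r\ge0$ and $d>br$, or $r=d=0$ and $n>0$. Then for $a\gg0$ these objects are the Gieseker semistable sheaves, as in \cite[Section 14]{BriK3}. Hence every $\sigma_{b,a}$ computes $DT_0(v)$ for every central $v$.

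\emph{Step 3. The action of $T$.}
The proper pure 2-dimensional quotients of $\O_S$ are the sheaves $\O_D$ with $0<D<S$. Since $S$ is not multiple, Zariski's lemma gives $d(\O_D)=-H\cdot D^2/2>0$. So $\O_S$ is slope stable of slope $0$, and so is $T(\O_y)[-1]=\ker(\O_S\to\O_y)$ for each $y\in S$. These sheaves are thus $\sigma_{b,a}$-stable for $(b,a)$ in an open set on which $b<0$ and $a\gg0$.

We have $Z_{b,a}\circ T=r-an+i(d+bn)$. After acting by $\widetilde{GL}{}_2^+(\R)$, the stability condition $T^{-1}\sigma_{b,a}$ becomes one with central charge $Z_{b',a'}$, where $(b',a')=(-b/a,1/a)$. Call it $\sigma'$. We normalize it so that every $\O_y$ is stable of phase $1$.

We identify the heart of $\sigma'$ following \cite[Lemma 10.1]{BriK3}. Let $E$ be $\sigma'$-stable of phase in $(0,1]$, and not of the form $\O_y$. Stability and Serre duality give $\Hom(E,\O_y[j])=0$ unless $0\le j\le2$. So $E$ is a complex of vector bundles in degrees $-2,-1,0$. Its cohomology is torsion. Therefore $\mathcal H^{-2}(E)=0$, and $\mathcal H^{-1}(E)$ is zero or pure of dimension $2$. If the phase is $1$, then also $\Hom(E,\O_y)=0$, so $\mathcal H^0(E)=0$.

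The heart is therefore the tilt at a torsion pair $(\mathcal T,\mathcal F)$ with $\mathcal F$ pure of dimension $2$. We have $d-b'r\le0$ on $\mathcal F$. On $\mathcal T$ we have $d-b'r>0$, except for 0-dimensional sheaves. So the heart is $\mathcal C_{b'}$.

A semistable sheaf $G$ of slope $b'$ now gives an object $G[1]$ of phase $1$, whence $n(G)/r(G)<a'$. This holds for all $(b',a')$ in an open set, so $a'>\Psi(b')$. Thus $\sigma'=\sigma_{b',a'}$, and Step 2 gives $DT_0(Tv)=DT_0(v)$.
\end{proof}

The next statement is a consequence of the work of Toda and Pardon. We recall the argument because we need it for open threefolds.

\begin{lemma}\label{lem:chi}
Let $W$ be a nonsingular quasi-projective Calabi-Yau threefold on which the effective 1-cycles of degree at most $d$ form a compact space. Record their classes in the rational homology of any open set containing them. If $\beta\ne0$ has degree at most $d$, then $\Omega(0,\beta,n)$ is independent of $n$.
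\end{lemma}
\begin{proof}
Write the stable pair series in the variable $y=-q$. With $\mu$ the M\"obius function, put $P_\beta(y)=\sum_{k\mid\beta}\frac{\mu(k)}k(\log PT)_{\beta/k}(y^k)$. Toda's product formula (see \cite{BriHall,TodHall}) says that $P_\beta$ differs from $-\sum_{n>0}n\,\Omega(0,\beta,n)y^n$ by a Laurent polynomial. The sequence $\Omega(0,\beta,n)$ is periodic. So it suffices to show that $P_\beta$ has no pole at a root of unity other than $1$.

The cycles of class $\beta$ define an element of Pardon's Grothendieck bialgebra of 1-cycles. By \cite[Theorem 1.1]{Par} this element is a polynomial in Calabi-Yau local curve elements. Using the coproduct and the endomorphisms that multiply cycles by $k$, the formula for $P_\beta$ defines a linear functional on the augmentation ideal. This functional vanishes on products, because $PT$ is a ring homomorphism. Hence $P_\beta$ is a linear combination of the corresponding functions for local curves. These have the required form by \cite{BP} and the GW/PT correspondence.
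\end{proof}

The following is a variant of Eichler's criterion.

\begin{lemma}\label{lem:eichler}
Let $M$ be an even lattice containing $U$, and let $f$ be a function on the nonzero elements of $\Z\oplus M^\vee\oplus\Z$. Suppose that $f$ is invariant under $T$ and under $e^a$ for $a\in U$. Suppose also that $f(0,\beta,n)$ is independent of $n$ when $\beta\neq0$. Then $f(r,\beta,n)=f(1,\beta,rn)$.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be the isotropic basis of $U$, and write $\beta=b_1u_1+b_2u_2+\beta'$ with $\beta'|_U=0$. Fix $\beta'$ and regard $f$ as a function of the matrix $A=\left(\begin{smallmatrix}r&b_1\\b_2&n\end{smallmatrix}\right)$. The maps $e^{u_i}$ and $Te^{u_i}T$ are the four elementary row and column operations. So $f$ is invariant under $SL_2(\Z)\times SL_2(\Z)$.

We may thus assume that $A$ is antidiagonal. The class is then $(0,\beta,0)$ with $\beta\neq0$. Replacing $n=0$ by $n=1$ changes neither $f$ nor $\det A$, and it makes $A$ primitive. The primitive matrices of a given determinant form a single orbit. So $f$ depends only on $\beta'$ and $rn-b_1b_2$.
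\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke} under \emph{($\star$i)}]
Apply Lemma \ref{lem:eichler} with $M=\Lambda$ and $f=\Omega$. The invariance follows from \eqref{int} and Proposition \ref{prop:sym}. The independence of $n$ is Lemma \ref{lem:chi} for $W=X$.
\end{proof}

\subsection{Deformations of germs}
From now on $S$ is nonsingular, has rational double points, or is a Kulikov fiber. Call $x\in H^2(Y_t,\Z)$ \emph{persistent} if $p_x\equiv0$, and let $\Lambda(Y)$ be the lattice of persistent classes. We assume $\Lambda(Y)\subset L$, so that persistent classes come from line bundles on $Y$.

For the germs of $X$ this assumption follows from ($\star$ii). It is automatic for a Kulikov fiber, since the monodromy is unipotent and has finite order on $\Lambda(Y)$. It is also automatic for a fiber with a single node, since the vanishing cycle is not persistent.

Define the \emph{defect} of a central class $v=(r,\beta,n)$ by
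$$m(Y,v)=\bO_0(v)-\sum_x\ord_0(p_x)\,e_{x^2/2-rn+1},$$
where $x$ runs over the non-persistent classes with finite monodromy orbit and $(x,\cdot)|_L=\beta$. By Proposition \ref{prop:sym}, the defect is invariant under $-1$, under $T$, and under $e^a$ for $a\in\Lambda(Y)$.

Let $r>0$, and let $H$ be a polarization. Let $R(Y,H,v)$ be the set of vectors $(r',x,n')\in\Z\oplus\Lambda(Y)\oplus\Z$ with
$$0<r'\le r,\qquad\frac{H\cdot x}{r'}=\frac{H\cdot\beta}r,\qquad\frac{n'}{r'}=\frac nr,\qquad x^2-2r'n'\ge-2r'^2 .$$
For small $B$, this set contains the Mukai vector of every semistable sheaf over $B\setminus0$ that has rank at most $r$ and the same reduced Hilbert polynomial as $v$. By the Hodge index theorem it is finite, locally uniformly in the ray of $H$. We call $H$ \emph{good} if all its elements are proportional. Near a given ray, every $H\in\Lambda(Y)$ outside finitely many hyperplanes is good.

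A \emph{deformation} $Y^\epsilon$ of $(Y,H)$ is a flat polarized projective family, over a nonsingular surface with \'etale coordinates $(t,\epsilon)$, that restricts to $Y$ on $\epsilon=0$.

\begin{prop}\label{prop:def}
Let $r>0$, and let $Y^\epsilon$ be a deformation of $(Y,H)$ with at most one reducible fiber for each $\epsilon$. Suppose that one of the following holds.
\begin{enumerate}[\upshape(i)]
\item We have $p_x(t,\epsilon)\equiv0$ for all $(r',x,n')\in R(Y,H,v)$. In this case put $k=1$.
\item $R(Y,H,v)$ consists of multiples of one vector $(r_0,x_0,n_0)$, and $\partial_\epsilon p_{x_0}(t,0)$ has finite order $k-1$ at $t=0$.
\end{enumerate}
Then for small $\epsilon\ne0$,
$$\sum_{c\in B}\bO_c(Y^\epsilon,v)=\bO_0(Y,v)-(k-1)\,\Omega_\gen(Y,v).$$
\end{prop}
The proof is given in Appendix \ref{app}.

\begin{cor}\label{cor:def}
If $k=1$, then $m(Y,v)$ is the sum of the defects of $v$ at the fibers of $Y^\epsilon$ over $B$.
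\end{cor}
\begin{proof}
We must show that the sum over $x$ in the defect is conserved. A class $x$ that is persistent on $Y$ and has $e_{x^2/2-rn+1}\neq0$ gives an element of $R(Y,H,v)$. On $Y^\epsilon$ it is either persistent or its period has no zero in $B$. So it contributes to neither side.

Now consider the line bundles of fixed degree, and of square bounded below, on the nonsingular fibers of the family. They form a scheme of finite type that is quasi-finite over the $(t,\epsilon)$-surface. Only finitely many of its branches approach the origin, and the class carried by such a branch has finite monodromy orbit. For each non-persistent orbit, the product of the periods over the orbit is a holomorphic function of $(t,\epsilon)$ that is not identically zero on $\epsilon=0$. Its number of zeros in $B$ is constant.
\end{proof}

We will use three versal families of $H$-polarized surfaces. Each has a nonsingular algebraic base $\V$ with a smooth function $t$, and we put $\V^0=\{t=0\}$.
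\begin{enumerate}[(a)]
\item $S$ is nonsingular, $\beta\in\Pic(S)\setminus\Q H$, and $\V^0$ is the locus where $\beta$ stays algebraic.
\item $S$ has one node, and $\V^0$ is the discriminant \cite{BW}.
\item $S$ is a Kulikov fiber, and $\V$ parametrizes its log smooth deformations over the $t$-line \cite{Fri,KN,Ols}.
\end{enumerate}
Local sections of $t$ give germs. Conversely, our germ $Y$ is given by a section, provided in case (a) that $p_\beta$ has a simple zero. The local Torelli theorem gives the following property.
\begin{enumerate}
\item[(P)] For $z\in\V^0$ let $N_z=\{x\in L_\R:p_x(z)=0\}$. The kernel of the map $N_z\otimes\CC\to T_z^*\V^0$, $x\mapsto dp_x$, is spanned by $H$, together with $\beta$ in case (a).
\end{enumerate}
In case (c) the reason is as follows. The unpolarized log deformations are unobstructed, and their tangent space is $F^1/F^2$ of the limit Hodge structure. The differential $dp_x$ is the pairing with $x$. Finally $F^2\cap L_\CC=0$, because the logarithm of the monodromy does not kill $F^2$.

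For $a\in L$, the locus $p_a=0$ is \'etale locally algebraic, being the image of a component of the relative Picard space.

\begin{lemma}\label{lem:const}
Let $r>0$. Suppose that for every section the defects of $v$ vanish at the fibers over $t\neq0$. Then $m(Y,v)$ is the same for all sections $Y$ passing near $[S]\in\V^0$.
\end{lemma}
\begin{proof}
First let $H$ be good for $Y$. Join $Y$ to a very general section by linear interpolation in \'etale coordinates, with parameter $\epsilon$. At $Y$, condition (i) of Proposition \ref{prop:def} holds if $R(Y,H,v)$ is empty or $x_0\in\Q H$. Otherwise (ii) holds with $k=1$, by (P). For all but countably many $\epsilon$, a class that is persistent on $Y^\epsilon$ is persistent on the whole family, so (i) holds there. Along a path avoiding the exceptional values, $m$ is constant by Corollary \ref{cor:def}. So all sections for which $H$ is good have the same defect.

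If $H$ is not good, then $\Lambda(Y)$ has rank at least two. Choose a good polarization $H'\in\Lambda(Y)$ such that the plane $\langle H,H'\rangle_\Q$ contains none of the finitely many $x\notin\Q H$ occurring in $R(Y,H,v)$. Deform $Y$ in a very general direction inside $\{p_{H'}=0\}$. By (P) and Corollary \ref{cor:def}, applied with the polarization $H'$, the defect does not change. A very general member of this deformation has $\Lambda_\Q=\langle H,H'\rangle_\Q$, so $H$ is good for it.
\end{proof}

\subsection{Smooth $K3$ fibrations}
\begin{prop}\label{prop:smooth}
Let $S$ be nonsingular and $r>0$, and put $j=\beta^2/2-rn+1$. Then
$$\Omega_0(r,\beta,n)=\begin{cases}-e_j&\text{if $\beta$ is persistent,}\\\ord_0(p_\beta)\,e_j&\text{otherwise.}\end{cases}$$
In particular the defect vanishes.
\end{prop}
\begin{proof}
Let $\beta$ be persistent. Any ample class on $S$ defines Gieseker stability for sheaves supported on $S$, whether or not it extends to $Y$. By wall-crossing it computes $DT_0(v)$. Choose one for which all stable factors have Mukai vector proportional to $v$. Their first Chern classes are then persistent. By Lemma \ref{lem:triv}, the stack of sheaves with given stable factors, with its Behrend function, is the same as for $S\times\A^1$. For $S\times\A^1$, the equality $\Omega(v)=-e_j$ is Toda's multiple cover formula, proven by Maulik and Thomas \cite{MT}.

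Next let $p_\beta$ have a simple zero. Lemma \ref{lem:const} applies to the family (a), because $\beta$ is not algebraic for $t\ne0$. So we may assume that $S$ has Picard rank at least $3$. Choose an ample $H'\in\Pic(S)$ that is good for the constant germ and has $\beta\notin\langle H,H'\rangle_\Q$. By (P) we may take the section $Y$ inside $\{p_{H'}=0\}$. Now pull $Y$ back by $(t,\epsilon)\mapsto\epsilon t$. This is an $H'$-polarized deformation of the constant germ, and $\partial_\epsilon p_\beta(t,0)$ has a simple zero. Proposition \ref{prop:def} with $k=2$ and the first case give $\Omega_0(Y,v)=e_j$.

For any other non-persistent $\beta$, choose a good $H$ and translate $Y$ in a general direction in the space of $H$-polarized surfaces. The zeros of $p_\beta$ become simple, and Corollary \ref{cor:def} gives $m(Y,v)=0$.
\end{proof}

The hypothesis of Lemma \ref{lem:const} therefore holds in cases (b) and (c). Write $m(v)$ for the common defect of the sections. By the symmetries $-1$ and $T$, it is well defined whenever $(r,n)\ne(0,0)$.

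\begin{lemma}\label{lem:alla}
In cases \emph{(b)} and \emph{(c)}, we have $m(e^av)=m(v)$ for all $a\in L$ and all $v$ with $r\neq0$.
\end{lemma}
\begin{proof}
By (P) there is an $a_0\in N_{[S]}$ with $dp_{a_0}\ne0$ on $\V^0$. If the ray of $a\in L$ is close to that of $a_0$, then $\{p_a=0\}$ meets $\V^0$ transversally near $[S]$. So $a$ is persistent on some section, and hence $m(e^av)=m(v)$. The lattice points of an open cone generate $L$.
\end{proof}

\subsection{Nodal $K3$ fibrations}
\begin{prop}\label{prop:rdp}
If $S$ has rational double points, then $m(Y,v)=0$ for $r>0$.
\end{prop}
\begin{proof}
First let $S$ have one node. By Lemma \ref{lem:alla} we may assume $\beta\notin\Q H$. Take a section through a very general point of $\V^0$. Every curve on its central fiber has class in $\Q H$, so $\Omega_0(v)=0$. Moreover, no $x$ that restricts to $\beta$ has $p_x(0)=0$. So the other terms of the defect vanish too.

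In general, the versal space of $(S,H)$ is the quotient of the period space by the Weyl group of the singularities \cite{BW}. It is a product of two factors. One is the versal space of the singularities, and the other has periods of invariant classes as coordinates. Choose $H$ good and translate $Y$ in a general direction. Then Corollary \ref{cor:def} applies, and each singular fiber of $Y^\epsilon$ has a single node.
\end{proof}

\subsection{Semistable $K3$ fibrations}
\begin{prop}\label{prop:kul}
If $S$ is of type II or III, then $m(r,\beta,n)=m(1,\beta,rn)$ for $r>0$.
\end{prop}
\begin{proof}
The lattice $L$ is the orthogonal complement of a primitive sublattice of rank two, the saturated image of the logarithm of the monodromy \cite{FS}. An isometry of the $K3$ lattice moves this sublattice into $U^{\oplus2}$ \cite[Theorem 2.4]{LP}. So $L$ contains $U$.

Let $\beta\ne0$. We claim that $m(0,\beta,n)$ is independent of $n\neq0$. Take a section on which some $a\notin\Q H$ is persistent, and put $H'=NH+a$ with $N\gg0$. By Lemma \ref{lem:const} for the polarization $H'$, we may compute $m$ on a very general $H'$-polarized section $Y'$.

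The divisibility of $H'$ in $L$ is bounded independently of $N$. So the $H'$-degree of a curve on a very general fiber of $Y'$ is at least a constant times $N^2$, whereas $H'\cdot\beta=O(N)$. After shrinking $C$, all curves of degree at most $|H'\cdot\beta|$ therefore lie in the central fiber. Thus $\Omega_\gen(0,\beta,n)=0$, and $\Omega_0(0,\beta,n)$ is independent of $n$ by Lemma \ref{lem:chi}. The sum over $x$ in the defect does not involve $n$. This proves the claim.

Define $m(0,\beta,0)$ to be this common value. By Lemma \ref{lem:alla}, the function $m$ then satisfies the hypotheses of Lemma \ref{lem:eichler}.
\end{proof}

\begin{prop}\label{prop:II}
If $S$ is of type II, then $m(v)=0$ for $r>0$.
\end{prop}
\begin{proof}
Here $L=J^\perp$ and $L/J$ is unimodular. The space $J_\Q$ is the image of the classes on $S$ that vanish on every component \cite{FS}. If $\beta|_J\ne0$, then $\beta$ is neither the class of an algebraic cycle on $S$ nor the restriction of an element of $L$. In that case $m(v)=0$.

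Otherwise $\beta\in L/J$. By Proposition \ref{prop:kul} and Lemma \ref{lem:alla}, $m(v)$ then depends only on $\beta^2-2rn$. Since $m(0,\beta,1)=m(1,-\beta,0)$, it suffices to find, for each even integer, one $\beta\ne0$ of that square with $m(0,\beta,1)=0$.

\emph{Step 1. Flops.}
Let $E_j=D_{j-1}\cap D_j$, and let $d_j$ be its self-intersection on $D_{j-1}$. Its self-intersection on $D_j$ is $-d_j$. We reduce to the case where all $d_j$ vanish.

The space $N_{[S]}$ maps isomorphically onto $(L/J)_\R$. Approximate it by a rational subspace containing $H$. By (P), there is a section $Y$ on which this subspace is persistent. Then any collection of divisor classes on the $D_i$ whose degrees agree on the $E_j$ has a multiple that comes from $\Pic(Y)$.

Suppose some $d_j$ is positive, and take the largest such $j$. If $j=k$, then $K_{D_j}^2=-d_j<0$. If $j<k$, then $K_{D_j}^2=d_{j+1}-d_j<0$, so the ruling of $D_j$ has a reducible fiber. In both cases $D_j$ contains a $(-1)$-curve $\Gamma$ that meets $E_j$ once and meets no other double curve. Its normal bundle in $Y$ is $\O(-1)^{\oplus2}$.

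Take ample classes on the contraction of $\Gamma\subset D_j$ and on the other components, scaled so that their degrees agree along the chain. They give a nef class on $Y$ that defines the contraction of $\Gamma$ alone. The flop $Y^+$ of $\Gamma$ is therefore a projective germ of type II. It has the same $L$ and the same periods as $Y$. The number $d_j$ drops by one and the others are unchanged. A negative $d_j$ is treated symmetrically.

The invariant $\Omega_0(0,\beta,1)$ is the same for $Y$ and $Y^+$. Indeed, $\beta$ is not a multiple of $\Gamma$, because $\Gamma\cdot D_j\ne0$. So Bridgeland's flop equivalence identifies the moduli spaces of stable sheaves on the two sides, for suitably twisted slopes \cite[Section 6]{TodGV}. Hence the defect is unchanged, and we may assume that all $d_j=0$.

\emph{Step 2. Vanishing.}
Let $b$ be the class given by a $(-1)$-curve on each end component and a fiber of the ruling on each other component. Let $f$ be the class given by $E_1$ on $D_0$ and by zero elsewhere. Then $\beta=b+sf$ has square $2s-2$ and has degree one on every $E_j$. Choose $H$ not proportional to $\beta$ in $L/J$, and take a section through a very general point of $\V^0$. No $x\in L$ lifting $\beta$ has $p_x(0)=0$. So $m(0,\beta,1)=\Omega_0(0,\beta,1)$, and $\beta$ is not the class of a Cartier divisor on the central fiber.

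Stable sheaves have connected support. A cycle with a component of positive geometric genus contributes zero, by Toda's Jacobian localization \cite{TodJ}. It remains to exclude a connected curve $\Gamma=\sum\Gamma_i$ of class $\beta$, with $\Gamma_i\subset D_i$, all of whose components are rational.

The class of $\Gamma_i$ differs from $\beta|_{D_i}$ by a combination of double curves. These are disjoint and have square zero. So $\Gamma_i$ meets each double curve of $D_i$ transversally in a single point. Since $\Gamma$ is connected, the two points on each $E_j$ coincide. But then $\Gamma$ is a Cartier divisor, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke} under \emph{($\star$ii)}, and of Theorem \ref{thm:NL}]
By \eqref{int} and Propositions \ref{prop:smooth}, \ref{prop:rdp} and \ref{prop:II},
$$\Omega(r,\gamma,n)=\sum_he_{h-rn}\,NL_{h,\gamma}+\sum_{c\text{ of type III}}\ \sum_{\beta|_\Lambda=\gamma}m_c(r,\beta,n).$$
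By Proposition \ref{prop:kul}, the right side depends on $r$ and $n$ only through $rn$. If there is no fiber of type III, substituting into \eqref{bps} gives Theorem \ref{thm:NL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Theorem \ref{thm:NL} gives $Z_1=\Phi/\Delta$. In the definition of $\mathcal H_r$, the sum over $s$ selects the exponents congruent to $(\gamma/k)^2/2$ modulo $l$. So Theorem \ref{thm:hecke} and \eqref{bps} give $Z_r=\mathcal H_rZ_1$.

We claim that $\Phi+E_2\Theta/12$ is a modular form of weight $11-\rho/2$. This is a case of the results of \cite{BZ,EGT,Gar}. We give the argument in order to fix the constant.

Let $f$ be a weakly holomorphic form of weight $\rho/2-9$ for the dual representation, with integral principal part and constant term $c(0)$. Its Borcherds product \cite{Bor98} has weight $c(0)/2$. The divisor of this product is half the sum of the hyperplanes $x^\perp$, weighted by the principal part of $f$. At the cusp $J_c$ the product has order $\frac1{24}\mathrm{CT}\langle f,E_2\Theta_c\rangle$ in the toroidal parameter \cite{Kud}, where $\mathrm{CT}$ denotes the constant term. That parameter vanishes to order $k_c$ on $\P^1$ \cite{FS}.

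The Hodge bundle of $\pi$ has degree $2$. Counting the zeros of the product on $\P^1$ therefore gives $\mathrm{CT}\langle f,\Phi+E_2\Theta/12\rangle=0$. The claim follows from Borcherds' duality criterion \cite{Bor99}.

The function $E_2-3/(\pi\operatorname{Im}\tau)$ transforms with weight $2$. Hence $(\Phi+\Theta/4\pi\operatorname{Im}\tau)/\Delta$ transforms with weight $-1-\rho/2$ for $\Lambda(-1)$. By \cite{BCD}, the operator $\mathcal H_r$ carries this transformation law to the one for $\Lambda(-r)$. That computation does not use holomorphy.

Finally, the correction term has the form $g(\tau)/\operatorname{Im}\tau$ with $g$ holomorphic. The coefficients of $\Theta/\Delta$ are nonnegative, so $g\ne0$ whenever there is a fiber of type II. A nonzero function of this form cannot transform as a modular form.
\end{proof}

\appendix
\section{Joyce-Song pairs and a deformation formula}\label{app}

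The moduli spaces of a germ are not compact, so their weighted Euler characteristics need not be deformation invariant. We control them near $\partial B$ with the following lemma.

\begin{lemma}\label{lem:triv}
Let $\mathcal S\to\operatorname{Spec}A$ be a smooth projective family of $K3$ surfaces over a nonsingular base. Let $E_1,\dots,E_s$ be distinct stable sheaves on a fiber $S$ with the same reduced Hilbert polynomial. Suppose that their first Chern classes remain algebraic on all nearby fibers. Then the category of iterated extensions of the $E_i$ on $\mathcal S$ is $A$-linearly equivalent to the one on $S\times\operatorname{Spec}A$.
\end{lemma}
\begin{proof}
We may localize $A$ in the \'etale topology. A simple sheaf on a $K3$ surface deforms whenever its determinant does, so the $E_i$ extend to flat families $\mathcal E_i$. Consider the dg algebra $\mathcal R=R\Hom(\bigoplus\mathcal E_i,\bigoplus\mathcal E_i)$ over $A$.

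The cohomology of $\mathcal R$ is free. As an algebra it is determined by the Serre pairing on $\operatorname{Ext}^1$, so it is constant over $A$. Its Hochschild cohomology is therefore free in each degree. The fibers of $\mathcal R$ at closed points are formal \cite{Dav}. By the theorem of Kaledin and Lunts \cite{Lun}, $\mathcal R$ is then formal over $A$.

The same holds for the constant family. So the thick subcategories generated by the $\mathcal E_i$ in the two families are $A$-linearly equivalent, and the equivalence matches the objects $E_i=\mathcal E_i\otimes_A\CC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:def}]
We consider all classes $\alpha$, central or not, that have the same reduced Hilbert polynomial as $v$ and at most the same multiplicity. Generating series in the variables $z^\alpha$ are truncated accordingly.

\emph{Step 1. Pairs.}
Fix $N\gg0$. Let $\mathcal M^\epsilon$ be the moduli space of Joyce-Song pairs $I=[\O(-N)\to E]$ on $Y^\epsilon$, with $E$ semistable of class $\alpha$, and let $\mathcal M$ be the total space over the $\epsilon$-line. It has a relative perfect obstruction theory that is symmetric on each $\mathcal M^\epsilon$ \cite[Section 12]{JS}. This theory is given by $R\mathcal{H}om(I,I)_0$, so it involves only a neighborhood of the support of $E$.

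The eigenvalues of $t$ on $H^0(E(N))$ define a proper map $\varpi$ to a symmetric power of the base. Near a pair supported on several fibers, $\mathcal M$ and its obstruction theory are products, over the $\epsilon$-line, of those for the separate fibers.

Let $P_c=1+\cdots$ be the series of Behrend weighted Euler characteristics of the pairs supported over $c$, and let $P_\gen$ be its generic value. By \cite[Theorem 5.27]{JS}, $P_c$ is a universal function of the series $\sum_\alpha DT_c(\alpha)z^\alpha$. This function is triangular, hence injective. It turns the addition of a series of central classes into multiplication. It therefore suffices to prove
\begin{equation}\label{goal}
\prod_{c\in B}P^\epsilon_c/P^\epsilon_\gen=P_0/P_\gen^{\,k}.
\end{equation}

\emph{Step 2. Indices of 1-forms.}
Embed $\mathcal M^0$ in a nonsingular variety $V$. The obstruction cone $\mathfrak c\subset\Omega_V$ is conic Lagrangian, and its cycle is the characteristic cycle of the Behrend function $\nu$ \cite{Beh}. Let $W\subset\mathcal M^0$ be the set of pairs supported over $B$. If a continuous 1-form $\xi$ avoids $\mathfrak c$ on $\partial W$, let $\operatorname{ind}(\xi)$ be its intersection number with $\mathfrak c$ over $W$.

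Choose a Whitney stratification adapted to $\nu$ in which the pairs supported on a single fiber form a union of strata. After shrinking $B$, these strata are submersive over $B\setminus0$. The cone lies in the union of the conormal bundles of the strata. Together with the product structure, this gives the following criterion.
\begin{enumerate}
\item[($*$)] Suppose that a pair has a part supported over a point $t\ne0$, and that $\xi$ restricts to a nonzero multiple of $dt$ on the stratum of that part. Then $\xi$ avoids $\mathfrak c$ at this pair.
\end{enumerate}

Let $g(t)$ vanish to order $k$ at $0$, and let $G$ be the trace of $g(t)$ on $H^0(E(N))$. We claim that
\begin{equation}\label{ind}
\sum_\alpha\operatorname{ind}(dG)\,z^\alpha=P_0/P_\gen^{\,k}.
\end{equation}
By ($*$), $dG$ meets $\mathfrak c$ only at pairs supported over $0$. Put $\varphi=\sum_\alpha z^\alpha\,\varpi_*\nu$. By the microlocal index formula \cite{Sch}, the left side of \eqref{ind} is the value of $\varphi$ at the origin minus its Euler integral over the Milnor fiber of $G$.

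Choose the coordinate so that $g=t^k$, and extend $\varphi$ to $\Sym(\CC)$ by scaling. The difference above is then $G_*\varphi(0)-G_*\varphi(1)$. The function $\varphi$ is multiplicative over the points of a divisor, with factor $P_0$ at the origin and $P_\gen$ elsewhere. Its direct image under $t\mapsto t^k$ is again multiplicative, with factors $P_0$ and $P_\gen^{\,k}$.

This direct image is the convolution of two functions. The first is supported on multiples of the origin and has series $P_0/P_\gen^{\,k}$. The second is multiplicative with factor $P_\gen^{\,k}$ at every point. By translation invariance, the direct image of the second under the sum map $\Sym(\CC)\to\CC$ is $1_{\{0\}}$ plus a constant function. Comparing the values at $0$ and $1$ gives \eqref{ind}.

\emph{Step 3. Case \textup{(i)}.}
Consider a pair supported on one fiber over $\partial B$. Lemma \ref{lem:triv} applies to its stable factors, over the $(t,\epsilon)$-surface. The functor $E\mapsto H^0(E(N))$ is exact on the category in that lemma, so it is determined up to isomorphism by its dimensions on the $E_i$. Hence the deformation functor of the pair is the same as in the constant family. In particular $\mathcal M$ is formally a product over the $\epsilon$-line at this pair, and the relative obstruction cone restricts there to $\mathfrak c$.

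Take $g=t$. By ($*$), the form $dG$ avoids the relative cone on $\partial W$. The cycle of $\mathfrak c$ and the specialization of the relative cone are rationally equivalent inside the relative cone, as in the proof of \cite[Proposition 7.2]{BF}. So $\operatorname{ind}(dG)$ is constant for small $\epsilon$.

On $\mathcal M^\epsilon$, the form $dG$ meets the cone only at pairs supported over a finite subset of $B$. The local indices multiply over the points of the support. Applying \eqref{ind} at each point gives the left side of \eqref{goal}.

\emph{Step 4. Case \textup{(ii)}.}
Let $\kappa$ be the obstruction to extending the pairs in $\mathcal M^0$ to first order in $\epsilon$. By the symmetry of the obstruction theory, $\kappa$ is a 1-form on $\mathcal M^0$. We compute it on a stratum of pairs of class $(r',x,n')$ supported on a single fiber over $t\neq0$.

Let $\lambda\in H^1(T_{Y/C})$ be the Kodaira-Spencer class of the deformation near that fiber, and let $dt\wedge\omega$ be the volume form. The obstruction is the contraction of $\lambda$ with the Atiyah class of $I$ \cite{HT}. Its Serre pairing with a tangent vector $\theta$ is therefore, up to a universal nonzero constant, the pairing of $\lambda\lrcorner(dt\wedge\omega)$ with the derivative of $c_2(I)$ along $\theta$.

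Along the stratum, $c_2(I)$ is represented by a 1-cycle of class $x+r'NH$ in the fiber $Y_t$. Since $dt$ vanishes on this cycle, the pairing is
$$\pm\,dt(\theta)\int_{x+r'NH}\lambda\lrcorner\,\omega=\pm\,dt(\theta)\,\partial_\epsilon p_x(t,0).$$
Let $g$ be the primitive of $\partial_\epsilon p_{x_0}(t,0)$ that vanishes at $0$. All the classes are proportional, so on these strata $\kappa$ is a fixed nonzero multiple of $dG$. By ($*$), the linear homotopy between the two forms avoids $\mathfrak c$ on $\partial W$. As $\mathfrak c$ is a cone, we get $\operatorname{ind}(-\kappa)=\operatorname{ind}(dG)$.

It remains to identify this index with the count on $\mathcal M^\epsilon$. Locally, $\mathcal M$ and its obstruction theory are given by a section $s_\epsilon$ of a vector bundle on $V$. Let $\mathcal G$ be the closure of the graph of $s_\epsilon/\epsilon$. It is flat over the $\epsilon$-line. We have
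$$s_\epsilon/\epsilon=s_0/\epsilon+\partial_\epsilon s+O(\epsilon).$$
So the fiber of $\mathcal G$ at $\epsilon=0$ is the normal cone of $\mathcal M^0$ translated by $\partial_\epsilon s$, and $\partial_\epsilon s$ represents $\kappa$.

The intersection of $\mathcal G$ with the zero section is a closed subscheme $\mathcal M'\subset\mathcal M$ that does not depend on the chart. It agrees with $\mathcal M$ for $\epsilon\neq0$. Its normal cones in $\mathcal G$ are invariant under $T_V$, and as in \cite{BF} they glue inside the bundle stack of the obstruction theory. Intersecting with the zero section gives a 1-cycle class on $\mathcal M'$. For $\epsilon\ne0$ this class specializes to $[\mathcal M^\epsilon]^{vir}$. For $\epsilon=0$ it specializes to the intersection of $\mathfrak c$ with $-\kappa$.

The subscheme $\mathcal M'$ does not meet $\partial W$. So its part over $B$ is proper over a small disk in the $\epsilon$-line, and the two specializations have the same degree. In particular $P^\epsilon_\gen=1$. By Behrend's theorem, the degrees of the classes $[\mathcal M^\epsilon]^{vir}$ are the coefficients of $\prod_cP_c^\epsilon$. Now \eqref{goal} follows from \eqref{ind}.
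\end{proof}

\end{document}
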